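\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Packing and covering directed triangles:\\ the asymptotic factor lies between $1.557$ and $1.596$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McDonald, Puleo and Tennenhouse conjectured that all directed triangles of a directed graph can be destroyed by deleting at most $1.5t$ arcs, where $t$ is the maximum number of arc-disjoint directed triangles. Cooper, Grzesik, Kabela and Kr\'al' proved that $1.8t+o(n^2)$ arcs suffice for $n$-vertex directed graphs. We lower the factor $1.8$ to $75/47<1.596$. We also disprove the conjecture, even in its asymptotic form: the factor cannot be smaller than $81/52>1.557$. The two bounds are linked by a characterization of the optimal factor, which shows that a simple rounding procedure is asymptotically best possible.
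\end{abstract}

\section{Introduction}
\label{sec:intro}

Tuza~\cite{Tuz90} conjectured that the minimum number of edges meeting all triangles of a graph is at most twice the maximum number of edge-disjoint triangles. Haxell~\cite{Hax99} proved this with the factor $66/23$, which was recently lowered to $165/59$~\cite{Wan26} and then to $8/3$~\cite{Third26}. More is known for dense graphs. As observed by Yuster~\cite{Yus12}, results of Krivelevich~\cite{Kri95} and of Haxell and R\"odl~\cite{HaxR01} imply the conjecture for $n$-vertex graphs up to an additive error $o(n^2)$, and Baron and Kahn~\cite{BarK16} showed that the factor $2$ is optimal in this asymptotic statement.

This paper concerns the directed version of the problem, which was also raised in~\cite{Tuz90}. Directed graphs may have bigons (pairs of opposite arcs), directed multigraphs may in addition have parallel arcs, and oriented graphs have neither. Let $\nu_t(D)$ be the maximum number of arc-disjoint directed triangles in $D$, and let $\tau_t(D)$ be the minimum number of arcs meeting all directed triangles. McDonald, Puleo and Tennenhouse~\cite{McDonPT20} proved that $\tau_t(D)<2\nu_t(D)$ whenever $D$ has a directed triangle, and they proposed the following strengthening.

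\begin{conjecture}[McDonald et al.~\cite{McDonPT20}]
\label{conj}
Every directed multigraph $D$ satisfies $\tau_t(D)\le 1.5\nu_t(D)$.
\end{conjecture}

Cooper, Grzesik, Kabela and Kr\'al'~\cite{CooGKK22} proved that $\tau_t(D)\le 1.8\nu_t(D)+o(n^2)$ for $n$-vertex directed graphs, and they constructed dense examples with ratio tending to $1.5$. Yuster~\cite{Yus24} later treated longer cycles and conjectured the factor $k/2$ for directed $k$-cycles in large directed graphs. To our knowledge, neither $1.8$ nor $1.5$ has been improved. We improve both.

\begin{theorem}
\label{thm:main}
Every $n$-vertex directed graph $D$ satisfies $\tau_t(D)\le \frac{75}{47}\nu_t(D)+o(n^2)$.
\end{theorem}

\begin{theorem}
\label{thm:lower}
For every $\beta\in[0,\frac{81}{52})$, there is $\delta>0$ such that for every sufficiently large $n$, some $n$-vertex oriented graph $D$ satisfies $\tau_t(D)\ge\beta\nu_t(D)+\delta n^2$.
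\end{theorem}

Since $81/52>1.5$, Conjecture~\ref{conj} is false, and so is the case $k=3$ of Yuster's conjecture. As in~\cite{CooGKK22}, the upper bound is deduced from a bound in terms of the fractional packing number $\nu_t^*$, which is defined in Section~\ref{sec:prelim}.

\begin{theorem}
\label{thm:fract}
Every arc-weighted directed multigraph $D$ satisfies $\tau_t(D)\le\frac{75}{47}\nu_t^*(D)$.
\end{theorem}

To prove Theorem~\ref{thm:fract}, we compare a fractional cover with random thresholds that are generated digit by digit. Rounding with random thresholds of bounded sum goes back to Lov\'asz's theorem on covers of $r$-partite hypergraphs (see~\cite{AhaHK96}), and random vertex partitions were used for directed triangles in~\cite{CooGKK22}. In base $k$, the quality of our procedure is measured by an integer $q(k)$. This is the least $q$ such that the ordered pairs of any finite set can be given random digits, each stochastically at least a uniform digit, with sum at most $q$ around every directed triangle. Our last result says that nothing is lost by rounding in this way.

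\begin{theorem}
\label{thm:char}
There is a constant $\alpha$ such that $\alpha(k-1)\le q(k)\le\alpha k$ for every $k\ge2$. It is the smallest constant such that $\tau_t(D)\le\alpha\nu_t^*(D)$ for all arc-weighted directed multigraphs, and also the smallest constant such that $\tau_t(D)\le\alpha\nu_t(D)+o(n^2)$ for all $n$-vertex directed graphs.
\end{theorem}

Theorems~\ref{thm:fract} and~\ref{thm:main} are proved in Sections~\ref{sec:fract} and~\ref{sec:nfract}, respectively, and Theorem~\ref{thm:char} in Section~\ref{sec:tight}. In Section~\ref{sec:lower}, we bound $q(k)$ from below using a Tur\'an-type inequality and obtain Theorem~\ref{thm:lower}. We do not determine $\alpha$ exactly, and the best factor without an error term remains between $\alpha$ and $2$. Our counterexamples are obtained by an existence argument, and we make no attempt to bound their size.

\section{Preliminaries}
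\label{sec:prelim}

All graphs are finite and loopless. A \emph{triangle} of a directed multigraph is always a directed triangle, and a \emph{triangle cover} is a set of arcs meeting every triangle. If the arcs of $D$ have non-negative weights $w(e)$, then $\tau_t(D)$ is the minimum weight of a triangle cover. A \emph{fractional triangle cover} is a function $c:E(D)\to[0,1]$ whose sum over every triangle is at least one, and $\tau_t^*(D)$ is the minimum of $\sum_e w(e)c(e)$ over such functions. A \emph{fractional triangle packing} assigns non-negative values to the triangles so that those containing an arc $e$ receive at most $w(e)$ in total, and $\nu_t^*(D)$ is the maximum sum of these values. By linear programming duality, $\nu_t^*(D)=\tau_t^*(D)$. Unweighted graphs have all weights equal to one, and they satisfy $\nu_t(D)\le\nu_t^*(D)$.

From now on, $\alpha$ denotes the smallest constant such that $\tau_t(D)\le\alpha\nu_t^*(D)$ for every arc-weighted \emph{oriented} graph $D$. Clearly, $1\le\alpha\le3$. We will show that this constant has the properties listed in Theorem~\ref{thm:char}.

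Let $k\ge2$ and $q$ be integers. A \emph{$(k,q)$-scheme} on a finite set $V$ is a random function $G$ from the ordered pairs of distinct elements of $V$ to $\{0,\ldots,k-1\}$ such that
\begin{itemize}
\item[(S1)] $G(uv)+G(vw)+G(wu)\le q$ always holds for all distinct $u,v,w\in V$, and
\item[(S2)] $\PP(G(uv)<i)\le i/k$ for all distinct $u,v\in V$ and all $i\in\{1,\ldots,k-1\}$.
\end{itemize}
We define $q(k)$ to be the least $q$ such that every finite set has a $(k,q)$-scheme.

We will use two standard consequences of regularity, which we state for matrices. The \emph{cut norm} $\lVert Y\rVert$ of a matrix $Y$ is the maximum absolute value of the sum of the entries of a submatrix. It is invariant under permutations of rows and of columns. The weak regularity lemma of Frieze and Kannan~\cite{FriK99} implies the following.

\begin{theorem}
\label{thm:weak}
For every $\varepsilon>0$, there is $K$ such that for every $m\times m$ zero-one matrix $Z$, there is a matrix $\overline Z$ with entries in $[0,1]$ and at most $K$ distinct rows such that $\lVert Z-\overline Z\rVert\le\varepsilon m^2$.
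\end{theorem}

For $N\times N$ zero-one matrices $Y_1,Y_2,Y_3$, let
\[t(Y_1,Y_2,Y_3)=\frac1{N^3}\sum_{x,y,z\in[N]}Y_1(x,y)Y_2(y,z)Y_3(z,x).\]
Replacing the matrices one at a time, and fixing the index that does not occur in the replaced matrix, we get
\begin{equation}
\label{eq:count}
\lvert t(Y_1,Y_2,Y_3)-t(Y'_1,Y'_2,Y'_3)\rvert\le\frac1{N^2}\sum_{i=1}^3\lVert Y_i-Y'_i\rVert.
\end{equation}
The triangle removal lemma of Ruzsa and Szemer\'edi~\cite{RuzS78}, applied to a tripartite graph whose parts are disjoint copies of $[N]$, reads as follows.

\begin{theorem}
\label{thm:removal}
For every $\varepsilon>0$, there is $\delta>0$ such that if $t(Y_1,Y_2,Y_3)\le\delta$, then $t(Y_1,Y_2,Y_3)$ can be made zero by changing at most $\varepsilon N^2$ entries from one to zero.
\end{theorem}

\section{Fractional packing}
\label{sec:fract}

In this section, we prove Theorem~\ref{thm:fract}. The first step is to turn a scheme into a rounding procedure.

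\begin{lemma}
\label{lm:round}
Every arc-weighted directed multigraph $D$ satisfies $\tau_t(D)\le\frac{q(k)}{k-1}\nu_t^*(D)$ for every $k\ge2$.
\end{lemma}

\begin{proof}
Let $r=q(k)/(k-1)$, and let $G_1,G_2,\ldots$ be independent copies of a $(k,q(k))$-scheme on $V(D)$. For an arc $e$ from $u$ to $v$, set
\[g(e)=\sum_{j\ge1}G_j(uv)k^{-j}.\]
By (S1), the sum of $g$ over every triangle is at most $r$. By (S2), the variables $G_j(uv)$, $j\ge1$, stochastically dominate independent uniform digits. Hence $g(e)$ stochastically dominates the uniform distribution on $[0,1]$, and $\PP(g(e)\le s)\le s$ for every $s\ge0$.

Let $c$ be an optimal fractional triangle cover, and let $F$ be the set of arcs $e$ with $g(e)\le rc(e)$. On a triangle avoiding $F$, the sum of $g$ would exceed $r$. So $F$ is a triangle cover, and its expected weight is at most $r\sum_e w(e)c(e)=r\nu_t^*(D)$.
\end{proof}

Our schemes are described by $4\times4$ tables. Such a table has a number $A_{ij}$ in each off-diagonal cell and a pair $a_i|b_i$ with $a_i\ge b_i$ in each diagonal cell. It defines a random function $G$ on any finite set $V$ as follows. Assign each element to one of four classes, uniformly and independently, and choose an independent uniformly random linear order on $V$. If $u$ and $v$ lie in different classes $i$ and $j$, then $G(uv)=A_{ij}$. If both lie in class $i$, then $G(uv)=a_i$ when $u$ precedes $v$, and $G(uv)=b_i$ otherwise. A triangle meets three, two or one of the classes, so (S1) holds provided that
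\begin{equation}
\label{eq:table}
A_{ij}+A_{j\ell}+A_{\ell i}\le q,\qquad A_{ij}+A_{ji}+a_i\le q,\qquad 2a_i+b_i\le q
\end{equation}
for all distinct $i,j,\ell$. For example, the table
\[\begin{array}{|cccc|}
\hline
9|6&10&13&15\\
5&9|6&12&14\\
2&3&8|7&11\\
0&1&4&8|7\\
\hline
\end{array}\]
satisfies \eqref{eq:table} with $q=24$ and makes $G(uv)$ uniform on $\{0,\ldots,15\}$. It therefore already gives the factor $24/15=1.6$. This table comes from the Golomb ruler $(h_1,h_2,h_3,h_4)=(0,1,4,6)$: its off-diagonal entries are $h_j-h_i+9$ for $i<j$ and $h_j-h_i+6$ for $i>j$. Mixing three similar tables gives a slightly better factor.

\begin{table}[ht]
\begin{center}
\small
\setlength{\arraycolsep}{2.5pt}
$\begin{array}{|cccc|}
\hline
29|17&32&40&46\\
14&29|17&37&43\\
6&9&28|19&35\\
0&3&11&28|19\\
\hline
\end{array}$\hfill
$\begin{array}{|cccc|}
\hline
27|21&31&39&45\\
16&27|21&36&42\\
8&12&26|23&34\\
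2&5&13&26|23\\
\hline
\end{array}$\hfill
$\begin{array}{|cccc|}
\hline
25|22&30&41&47\\
18&25|22&38&44\\
7&10&24|20&33\\
1&4&15&24|20\\
\hline
\end{array}$
\end{center}
\caption{The three tables defining a $(48,75)$-scheme.}
\label{tab:scheme}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:fract}]
Choose one of the three tables in Table~\ref{tab:scheme} uniformly at random, and use it to define $G$. Each of the numbers $0,\ldots,47$ appears either in exactly one off-diagonal cell or in exactly two diagonal cells, and nowhere else. Hence $G(uv)$ is uniform on $\{0,\ldots,47\}$, and (S2) holds with $k=48$.

We check \eqref{eq:table} for $q=75$. The sums $A_{ij}+A_{ji}$ are at most $46$, $48$ and $48$ in the three tables, and the numbers $a_i$ are at most $29$, $27$ and $25$, respectively. This gives the second inequality, and the third is immediate. In each table, $A_{ij}+A_{j\ell}+A_{\ell i}=75$ for all four triples $i<j<\ell$. The sum in the opposite cyclic order is then at most $3\cdot48-75<75$, which gives the first inequality. Thus $q(48)\le75$, and Lemma~\ref{lm:round} completes the proof.
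\end{proof}

\section{Non-fractional packing}
\label{sec:nfract}

We now pass between the weighted and the dense setting. One direction is provided by the following result of Nutov and Yuster~\cite{NutY07}; see also~\cite[Lemma 2.1]{Yus24}.

\begin{theorem}
\label{thm:ny}
Every $n$-vertex directed graph $D$ satisfies $\nu_t^*(D)\le\nu_t(D)+o(n^2)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:fract} with all weights equal to one, and then apply Theorem~\ref{thm:ny}.
\end{proof}

For the opposite direction, we use a random blow-up.

\begin{lemma}
\label{lm:blowup}
For every $\beta\in[0,\alpha)$, there is $\delta>0$ such that for every sufficiently large $n$, some $n$-vertex oriented graph $D'$ satisfies $\tau_t(D')\ge\beta\nu_t(D')+\delta n^2$.
\end{lemma}

\begin{proof}
Fix an arc-weighted oriented graph $D$ with $\tau_t(D)>\beta\nu_t^*(D)$ and with weights scaled to lie in $[0,1]$. Let $N=\lfloor n/\lvert V(D)\rvert\rfloor$. Replace each vertex $u$ by a set $V_u$ of $N$ vertices, and add isolated vertices to reach $n$ vertices in total. For each arc $uv$ of $D$, include every arc from $V_u$ to $V_v$ independently with probability $w(uv)$. By the Chernoff bound and the union bound, there is an outcome $D'$ in which the number of arcs from $S$ to $T$ is $w(uv)\lvert S\rvert\lvert T\rvert+O(N^{5/3})$ for all arcs $uv$ of $D$ and all $S\subseteq V_u$ and $T\subseteq V_v$. A fractional triangle cover of $D$ lifts to one of $D'$, so
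\[\nu_t(D')\le\tau_t^*(D')\le\nu_t^*(D)N^2+o(N^2).\]

Let $F$ be a triangle cover of $D'$, and fix $\varepsilon>0$. We apply Szemer\'edi's regularity lemma and the triangle counting lemma (see~\cite{KomS96}) to the undirected graph $U$ underlying $D'\setminus F$. This splits each $V_u$ into a number of clusters bounded in terms of $\varepsilon$ and $D$, and it yields a set $F'$ of at most $\varepsilon N^2$ arcs with the following property: if three clusters are pairwise joined by arcs outside $F\cup F'$, then $U$ has a triangle with one vertex in each of them.

Choose a cluster $S_u$ in each $V_u$ independently, with probability proportional to its size. Let $F_0$ be the set of arcs $uv$ of $D$ such that all arcs of $D'$ from $S_u$ to $S_v$ lie in $F\cup F'$. If a triangle $uvw$ of $D$ avoided $F_0$, then $U$ would have a triangle across $S_u$, $S_v$ and $S_w$. As $D$ is oriented, this would be a directed triangle of $D'\setminus F$. Hence $F_0$ is a triangle cover of $D$. Its expected weight is at most $\lvert F\cup F'\rvert/N^2+o(1)$, so $\lvert F\rvert\ge(\tau_t(D)-\varepsilon-o(1))N^2$. The lemma follows by taking $\varepsilon<\tau_t(D)-\beta\nu_t^*(D)$.
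\end{proof}

\section{Asymptotically tight constructions}
\label{sec:tight}

This section proves Theorem~\ref{thm:char}. We construct an oriented graph so symmetric that a good random triangle cover of it can be converted into a scheme. Related uses of symmetry appear in the work of Braunfeld, Jahel and Marimon~\cite{BraJM24} on invariant random expansions.

The symmetry is supplied by a theorem of Hodkinson and Otto~\cite{HodO03}; see also~\cite[Theorem 1.1]{HubKN22}. Their theorem holds for all finite relational structures, and we use it with one binary relation for each color. Isomorphisms are required to preserve colors.

\begin{theorem}
\label{thm:eppa}
Every arc-colored oriented graph $D_0$ is an induced subgraph of a finite arc-colored oriented graph $D$ such that
\begin{itemize}
\item[(i)] every isomorphism between induced subgraphs of $D_0$ extends to an automorphism of $D$, and
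\item[(ii)] every set of pairwise adjacent vertices of $D$ is mapped into $V(D_0)$ by some automorphism of $D$.
\end{itemize}
\end{theorem}

Note that (ii), applied to sets of size at most two, guarantees that the structure given by the general theorem is again an arc-colored oriented graph. We also need the fact that two random halves of a matrix are close in the cut norm.

\begin{lemma}
\label{lm:halves}
Let $Z$ be a random $2N\times2N$ zero-one matrix whose distribution is invariant under permutations of rows. Let $Z_1$ and $Z_2$ consist of its first $N$ and last $N$ rows. The rows of $Z_2$ can be permuted, depending on $Z$, so that the resulting matrix $Z'_2$ satisfies $\EE\lVert Z_1-Z'_2\rVert=o(N^2)$, uniformly over the distribution of $Z$.
\end{lemma}

\begin{proof}
It suffices to consider a fixed matrix $Z$ whose rows are split into halves uniformly at random. Fix $\varepsilon>0$, take $K$ and $\overline Z$ from Theorem~\ref{thm:weak}, and group the rows into at most $K$ classes on which $\overline Z$ has identical rows. For each class, the difference between the numbers of its rows in the two halves has mean zero and variance at most $2N$. So the halves can be matched so that the expected number of matched pairs of rows from different classes is at most $K\sqrt{2N}$. For this matching, $\EE\lVert Z_1-Z'_2\rVert\le8\varepsilon N^2+2NK\sqrt{2N}$.
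\end{proof}

The next lemma is the main step of the construction.

\begin{lemma}
\label{lm:matrices}
Let $\mathcal A$ be a finite set of colors and let $c:\mathcal A\to[0,1]$. Call an ordered triple $(a_1,a_2,a_3)$ of distinct colors \emph{heavy} if $c(a_1)+c(a_2)+c(a_3)\ge1$. For every $N$, there is a random family $(K_a)_{a\in\mathcal A}$ of $N\times N$ zero-one matrices such that
\begin{itemize}
\item $t(K_{a_1},K_{a_2},K_{a_3})=0$ always holds for every heavy triple, and
\item the expected proportion of zeros in $K_a$ is at most $\alpha c(a)+o(1)$ as $N\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We define an arc-colored oriented graph $D_0$ whose vertex set is a disjoint union of independent sets of size $N$, called \emph{parts}. There is a part $M$, there are two parts $P_a$ and $R_a$ for each color $a$, and there are three parts $U_1,U_2,U_3$ for each heavy triple (we omit the triple from the notation). We write $S\to T$ when all arcs from $S$ to $T$ are included. For each color $a$, include
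\[P_a\to R_a,\qquad P_a\to M,\qquad M\to R_a\qquad\text{in color }a.\]
For each heavy triple $(a_1,a_2,a_3)$ and each $i$ (modulo $3$), include
\[U_i\to U_{i+1},\qquad U_i\to R_{a_i},\qquad P_{a_i}\to U_{i+1}\qquad\text{in color }a_i.\]
The vertices of $P_a$ are sources and those of $R_a$ are sinks, so every triangle of $D_0$ runs through the parts $U_1,U_2,U_3$ of a single heavy triple.

Let $D$ be given by Theorem~\ref{thm:eppa}, and let $c(e)$ be the value of $c$ on the color of an arc $e$. By (ii), $c$ is a fractional triangle cover of $D$. So for every choice of non-negative weights $w$, there is a triangle cover of weight at most $\alpha\sum_e w(e)c(e)$. By the minimax theorem, there is a random triangle cover $F$ of $D$ with
\begin{equation}
\label{eq:marginal}
\PP(e\in F)\le\alpha c(e)\qquad\text{for every arc }e.
\end{equation}
After applying a uniformly random automorphism, we can assume that the distribution of $F$ is invariant under all automorphisms of $D$.

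An \emph{enumeration} of a part is a bijection from $[N]$ to it, which may depend on $F$. If $S\to T$, and $f$ and $g$ enumerate $S$ and $T$, let $X(f,g)$ be the zero-one matrix whose $(x,y)$-entry is one exactly when the arc $f(x)g(y)$ is not in $F$. For random $N\times N$ matrices, write $Y\approx Y'$ if $\EE\lVert Y-Y'\rVert=o(N^2)$.

We say that parts $S$ and $T$ are \emph{twins over} two further parts $W_1$ and $W_2$ if $S\cup T$ is independent and, for each $\ell\in\{1,2\}$, the set $S\cup T$ is completely joined to $W_\ell$ by arcs of one color and one direction. In this case, every permutation of $S\cup T$ extends by (i) to an automorphism of $D$ that fixes $W_1\cup W_2$ pointwise. Hence Lemma~\ref{lm:halves} applies to the matrix recording which arcs between $S\cup T$ and $W_1\cup W_2$ are outside $F$. It follows that for every enumeration $f$ of $S$, there is a \emph{matching} enumeration $f'$ of $T$ such that, for every enumeration $h$ of $W_1$ or $W_2$,
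\[X(f,h)\approx X(f',h)\qquad\text{or}\qquad X(h,f)\approx X(h,f'),\]
according to the direction of the arcs.

Fix an enumeration $m$ of $M$. For each heavy triple and each $i$, we make the following choices.
\begin{itemize}
\item The parts $M$ and $U_i$ are twins over $P_{a_{i-1}}$ and $R_{a_i}$. Let $u_i$ be an enumeration of $U_i$ matching $m$.
\item The parts $U_i$ and $P_{a_i}$ are twins over $U_{i+1}$ and $R_{a_i}$; they are non-adjacent because $a_i\ne a_{i-1}$. Let $f_i$ be an enumeration of $P_{a_i}$ matching $u_i$.
\item The parts $U_{i+1}$ and $R_{a_i}$ are twins over $U_i$ and $P_{a_i}$; they are non-adjacent because $a_i\ne a_{i+1}$. Let $g_i$ be an enumeration of $R_{a_i}$ matching $u_{i+1}$.
\end{itemize}
For all enumerations $h$ of $R_{a_i}$ and $h'$ of $P_{a_i}$, these choices give
\begin{gather}
X(u_i,u_{i+1})\approx X(f_i,u_{i+1})\approx X(f_i,g_i),\label{eq:tw1}\\
X(f_i,h)\approx X(u_i,h)\approx X(m,h),\qquad X(h',g_i)\approx X(h',u_{i+1})\approx X(h',m).\label{eq:tw2}
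\end{gather}
Suppose that $(f,g)$ and $(f',g')$ are the pairs obtained from two occurrences of the same color $a$ in heavy triples. By \eqref{eq:tw2},
\begin{equation}
\label{eq:tw3}
X(f,g)\approx X(m,g)\approx X(f',g)\approx X(f',m)\approx X(f',g').
\end{equation}

For each color $a$, choose one such pair $(f,g)$ and set $K_a=X(f,g)$. If $a$ occurs in no heavy triple, use arbitrary enumerations of $P_a$ and $R_a$. By \eqref{eq:marginal}, the expected proportion of zeros in $K_a$ is at most $\alpha c(a)$. By \eqref{eq:tw1} and \eqref{eq:tw3}, we have $K_{a_i}\approx X(u_i,u_{i+1})$ for every heavy triple and every $i$. Since $F$ is a triangle cover,
\[t\bigl(X(u_1,u_2),X(u_2,u_3),X(u_3,u_1)\bigr)=0,\]
and \eqref{eq:count} yields $\EE\,t(K_{a_1},K_{a_2},K_{a_3})=o(1)$. The number of heavy triples does not depend on $N$. So by Markov's inequality and Theorem~\ref{thm:removal}, we can make all these triangle densities zero by changing an expected number $o(N^2)$ of entries from one to zero.
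\end{proof}

It remains to combine the matrices $K_a$ into a scheme.

\begin{lemma}
\label{lm:scheme}
For every $k\ge2$, we have $q(k)\le\alpha k$.
\end{lemma}

\begin{proof}
Let $q=\lfloor\alpha k\rfloor\ge k$. Since $q+1>\alpha k$, there is an integer $J\ge3$ such that
\[\gamma:=\frac{J}{J-2}\cdot\frac{\alpha}{q+1}<\frac1k.\]
Apply Lemma~\ref{lm:matrices} to the colors $(i,j)\in\{0,\ldots,k-1\}\times[J]$ with $c(i,j)=i/(q+1)$. For $x,y\in[N]$, let $G_0(x,y)$ be the largest $i$ such that $K_{(i,j)}(x,y)=1$ for at least three indices $j$, and let $G_0(x,y)=-\infty$ if there is no such $i$. For all $x,y,z\in[N]$, not necessarily distinct, we have
\begin{equation}
\label{eq:cyc}
G_0(x,y)+G_0(y,z)+G_0(z,x)\le q.
\end{equation}
Otherwise, choosing three distinct indices $j$ would give a heavy triple with positive triangle density. If $G_0(x,y)<i$, then $K_{(i,j)}(x,y)=0$ for at least $J-2$ indices $j$. Hence, for independent uniformly random $x$ and $y$,
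\begin{equation}
\label{eq:tail}
\PP(G_0(x,y)<i)\le\gamma i+o(1)\qquad\text{for }i=0,\ldots,k-1.
\end{equation}
In particular, the proportion $\eta$ of entries equal to $-\infty$ satisfies $\EE\eta=o(1)$.

We next remove these entries. Let $G_1=\max\{G_0,0\}$. If $\eta=1$, set $G_2=G_1=0$. Otherwise, let $\ell=\lfloor\sqrt\eta N\rfloor+1\le N$. Let $s^-(y)$ and $s^+(y)$ be the $\ell$-th largest entries of $G_1$ in column $y$ and in row $y$, respectively. We claim that $s^-(y)+s^+(y)\le q$. This is clear if one of the two terms is zero. If both are positive, then at least $\ell^2>\eta N^2$ pairs $(x,z)$ satisfy $G_0(x,y)\ge s^-(y)$ and $G_0(y,z)\ge s^+(y)$. One of these pairs has $G_0(z,x)\ge0$, and the claim follows from \eqref{eq:cyc}. Now set
\[G_2(x,y)=\min\{G_1(x,y),s^+(x),s^-(y)\}.\]
The matrix $G_2$ satisfies \eqref{eq:cyc}. Indeed, if the three entries of $G_0$ are finite, then those of $G_2$ are not larger. If, say, $G_0(z,x)=-\infty$, then $G_2(z,x)=0$ and the other two entries of $G_2$ sum to at most $s^-(y)+s^+(y)\le q$.

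The matrices $G_1$ and $G_2$ differ in at most $2\sqrt\eta N^2$ entries. So \eqref{eq:tail} also holds for $G_2$, and for large $N$ we get $\PP(G_2(x,y)<i)\le i/k$ for $i=1,\ldots,k-1$. Given a finite set $V$, choose independent uniform labels $x_u\in[N]$, $u\in V$, independently of $G_2$. Then $G(uv)=G_2(x_u,x_v)$ is a $(k,q)$-scheme on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Lemmas~\ref{lm:round} and~\ref{lm:scheme} give $\alpha(k-1)\le q(k)\le\alpha k$. Letting $k\to\infty$ in Lemma~\ref{lm:round}, we obtain $\tau_t(D)\le\alpha\nu_t^*(D)$ for all arc-weighted directed multigraphs, and no smaller constant works by the definition of $\alpha$. Theorem~\ref{thm:ny} then gives $\tau_t(D)\le\alpha\nu_t(D)+o(n^2)$ for directed graphs, and Lemma~\ref{lm:blowup} shows that $\alpha$ is optimal here as well.
\end{proof}

\section{Lower bound}
\label{sec:lower}

By Theorem~\ref{thm:char}, we can bound $\alpha$ from below by showing that good schemes do not exist. For this, we need the following Tur\'an-type inequality. The first part of its proof combines the symmetrization of Motzkin and Straus~\cite{MotS65} with the treatment of bigons in the proof of the Brown--Harary theorem~\cite{BroH69} given in~\cite{CooGKK22}.

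\begin{lemma}
\label{lm:turan}
Let $H$ be a triangle-free directed graph with vertex set $V$. Let $\rho:V^2\to[0,1]$ vanish outside $E(H)$, and let $C:V^2\to[0,\infty)$ satisfy
\begin{equation}
\label{eq:path}
\rho(uv)+\rho(vw)\le1+C(wu)
\end{equation}
for all $u,v,w\in V$, not necessarily distinct. Then every probability vector $(x_u)_{u\in V}$ satisfies
\[f(x):=\sum_{u,v\in V}x_ux_v\bigl(\rho(uv)-2C(uv)\bigr)\le\frac14.\]
\end{lemma}

\begin{proof}
We first reduce the problem to graphs $H$ with a simple structure. Let
\[d(u,v)=\rho(uv)+\rho(vu)-2C(uv)-2C(vu).\]
We can assume that $x$ maximizes $f$ and, after deleting vertices, that all its entries are positive. Then $\sum_wx_wd(u,w)=2f(x)$ for every vertex $u$.

Suppose that $\rho(uv)+\rho(vu)>1$ for some $u$ and $v$, which then form a bigon. For every $w\in V$, at most one of $wu$ and $vw$ is an arc of $H$. Applying \eqref{eq:path} to $(w,u,v)$ or to $(u,v,w)$, we get
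\[\rho(wu)+\rho(vw)-C(vw)-C(wu)\le1-\rho(uv).\]
Adding the same inequality with $u$ and $v$ exchanged gives $d(u,w)+d(v,w)\le1$. Averaging over $w$ yields $4f(x)\le1$, as required.

So we can assume that $\rho(uv)+\rho(vu)\le1$ for all $u$ and $v$. Set $C(uu)=0$ for every $u$; this preserves \eqref{eq:path} and does not decrease $f$. Choose a new maximizer $x$ with minimal support, and again delete the vertices outside the support. If two vertices $u$ and $v$ were non-adjacent, then $d(u,v)\le0=d(u,u)=d(v,v)$. So $f$ would be convex along the segment obtained by moving weight between $u$ and $v$, contradicting the minimality of the support. Hence every two vertices are adjacent.

If $u$ and $v$ form a bigon, then, since $H$ is triangle-free, every other vertex either sends arcs to both and receives none from them, or receives arcs from both and sends none to them. Thus the bigons are vertex-disjoint, and contracting them gives a triangle-free tournament, which is transitive. We conclude that $V$ is partitioned into linearly ordered \emph{blocks}, each a single vertex or a bigon, such that all arcs between different blocks go forward.

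\medskip
In the rest of the proof, we average \eqref{eq:path} over a suitable measure on triples of vertices. Represent the blocks, in their order, by consecutive intervals partitioning $[0,1]$, where the interval $I_B$ of a block $B$ has length $\sum_{u\in B}x_u$. We ignore sets of measure zero. Of two points, the one closer to $1/2$ is called \emph{deeper}. If $B=\{u,v\}$ with $x_u\ge x_v$, then the \emph{core} of $I_B$ is the subset of measure $2x_v$ formed by its deepest points. If $B=\{u\}$, then the core is empty. For $t\in I_B$, let $\mu_t$ be the uniform distribution on $B$ if $t$ lies in the core, and the distribution concentrated on $u$ otherwise. Let $\mu'_t=\mu_{t'}$, where $t'$ is the reflection of $t$ in the midpoint of $I_B$. For every $a\in B$,
\begin{equation}
\label{eq:mass}
\int_{I_B}\mu_t(a)\,dt=\int_{I_B}\mu'_t(a)\,dt=x_a.
\end{equation}

For $p,r>0$ with $p+r<1/2$, consider the \emph{left triple} $(p,\,p+r,\,1-r)$ and the \emph{right triple} $(p,\,1-p-r,\,1-r)$. With the measure $dp\,dr$ on each of the two families, the total measure of all triples is $1/4$. In each triple $(t_1,t_2,t_3)$, we have $t_1<t_2<t_3$ and $t_1<1/2<t_3$, and $t_2$ is the deepest point. The four maps sending $(p,r)$ to a consecutive pair in its left or right triple preserve measure. Their images partition the set of pairs $s<t$: they are the pairs with both points below $1/2$, the pairs with both points above $1/2$, the remaining pairs with $s$ deeper, and the remaining pairs with $t$ deeper.

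To each triple $(t_1,t_2,t_3)$, we assign random vertices $(a_1,a_2,a_3)$. Choose $a_2$ according to $\mu_{t_2}$, and choose $a_i$ for $i\in\{1,3\}$ as follows.
\begin{itemize}
\item Suppose that $t_i$ and $t_2$ lie in the same interval. If $t_2$ lies in its core, then $a_i$ is the vertex of the block different from $a_2$; otherwise, $a_i=a_2$. In both cases, $a_i$ has distribution $\mu_{t_2}$.
\item Suppose that $t_i$ and $t_2$ lie in different intervals. Then $a_i$ is chosen independently of the other choices. Its distribution is $\mu'_{t_i}$ if $t_i$ and $t_2$ lie on the same side of $1/2$, and $\mu_{t_i}$ otherwise.
\end{itemize}
This defines a measure of total mass $1/4$ on $V^3$. We establish two of its properties.

\medskip
\noindent\emph{Claim 1. For every arc $ab$ of $H$, the masses of the events $(a_1,a_2)=(a,b)$ and $(a_2,a_3)=(a,b)$ sum to $x_ax_b$.}

The sum is the integral over all pairs $s<t$ of the probability that $s$ and $t$ are assigned $a$ and $b$ in the unique triple in which they are consecutive. Suppose first that $a$ and $b$ lie in different blocks $A$ and $B$. Then $I_A\subseteq[0,1/2]$ or $I_B\subseteq[1/2,1]$, and we assume the former by symmetry. For $s\in I_A$ and $t\in I_B$, the probability is $\mu'_s(a)\mu_t(b)$ if $t<1/2$, and $\mu_s(a)\mu_t(b)$ if $t>1/2$. Integrating first over $s$ and using \eqref{eq:mass} gives $x_ax_b$.

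Suppose next that $\{a,b\}$ is a block. The pairs $s<t$ in its interval whose deeper point lies in the core have measure
\[\frac{(x_a+x_b)^2-(x_a-x_b)^2}{2}=2x_ax_b.\]
Each of them is assigned $(a,b)$ with probability $1/2$, and no other pair is assigned $(a,b)$. This proves Claim 1.

\medskip
\noindent\emph{Claim 2. For distinct vertices $a$ and $b$, the event $(a_1,a_3)=(a,b)$ has mass at most $2x_ax_b$.}

If $t_1$ and $t_3$ lie in the same interval, then so does $t_2$, and $a_1=a_3$. So we can assume that $a$ and $b$ lie in blocks $A$ and $B$ with $A$ preceding $B$ and, by symmetry, that $I_A=[y,z]\subseteq[0,1/2]$. Only triples with $t_1\in I_A$ and $t_3\in I_B$ contribute.

Consider the left triples with $t_2\notin I_B$. For these, $a_3$ has distribution $\mu_{1-r}$ and is independent of $a_1$. The distribution of $a_1$ is $\mu_{p+r}$ if $p+r<z$, and $\mu'_p$ otherwise. Fix $r$, and let $r_0=\min\{r,z-y\}$. The integral of $\PP(a_1=a)$ over $p$ is at most
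\[\int_y^{z-r_0}\mu_{p+r_0}(a)\,dp+\int_{z-r_0}^z\mu'_p(a)\,dp=\int_{y+r_0}^z\mu_t(a)\,dt+\int_y^{y+r_0}\mu_t(a)\,dt=x_a.\]
Integrating over $r$ shows that these triples contribute at most $x_ax_b$.

If $I_B\subseteq[1/2,1]$, then the remaining triples are right triples with $t_2\notin I_A$, and they contribute at most $x_ax_b$ by the symmetric argument. Otherwise, $1/2$ is an interior point of $I_B$, and all remaining triples have $t_2\in I_B$. We parametrize them by $(t_1,t_2)$. The vertex $a_3$ has distribution $\mu_{t_2}$ and is independent of $a_1$. The distribution of $a_1$ is $\mu'_{t_1}$ or $\mu_{t_1}$, depending only on the side of $1/2$ on which $t_2$ lies. Integrating first over $t_1$ and then over $t_2$, we again obtain at most $x_ax_b$. This proves Claim 2.

\medskip
Finally, integrate the inequality $\rho(a_1a_2)+\rho(a_2a_3)\le1+C(a_3a_1)$. Since $C$ vanishes on the diagonal, the two claims give
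\[\sum_{a,b\in V}x_ax_b\,\rho(ab)\le\frac14+2\sum_{a,b\in V}x_ax_b\,C(ba),\]
which is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lm:blowup}, it is enough to show that $\alpha\ge81/52$. Define a non-decreasing function $\Phi$ on $[0,\infty)$ by
\[\Phi(s)=2\min\{s,2\}+\begin{cases}0&\text{if }s<9,\\ \min\{s,17\}-8&\text{if }s\ge9.\end{cases}\]
Let $G$ be a $(k,q(k))$-scheme on a set $V$ of size $n$, and put $g=27G/(\alpha k+1)$. By Lemma~\ref{lm:scheme}, the sum of $g$ around every triple of distinct elements is less than $27$.

Fix an outcome of $G$. The pairs $uv$ with $g(uv)\ge9$ form a triangle-free directed graph $H$. For distinct $u$ and $v$, set
\[\rho(uv)=\begin{cases}(\min\{g(uv),17\}-8)/9&\text{if }uv\in E(H),\\ 0&\text{otherwise,}\end{cases}
\qquad C(uv)=\frac{\max\{2-g(uv),0\}}{9},\]
and set $\rho(uu)=0$ and $C(uu)=1$. Inequality \eqref{eq:path} is trivial unless $u$, $v$ and $w$ are distinct and both $uv$ and $vw$ are arcs of $H$. In that case,
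\[9\rho(uv)+9\rho(vw)\le g(uv)+g(vw)-16<11-g(wu)\le9+9C(wu).\]
Moreover, $\Phi(g(uv))=4+9(\rho(uv)-2C(uv))$ for $u\ne v$. Lemma~\ref{lm:turan} with the uniform vector $x$ therefore gives
\[\sum_{u\ne v}\Phi(g(uv))\le4n(n-1)+9\left(\frac{n^2}{4}+2n\right).\]

Now take expectations, use (S2) and the monotonicity of $\Phi$, and let $n\to\infty$. We obtain
\[\frac1k\sum_{i=0}^{k-1}\Phi\left(\frac{27i}{\alpha k+1}\right)\le\frac{25}{4}.\]
Letting $k\to\infty$ shows that the average of $\Phi$ over $[0,L]$ is at most $25/4$, where $L=27/\alpha$. If $L\ge17$, then this average equals
\[\frac{(4L-4)+40+9(L-17)}{L}=13-\frac{117}{L},\]
which exceeds $25/4$ when $L>52/3$. Hence $L\le52/3$, that is, $\alpha\ge81/52$.
\end{proof}

\end{document}
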